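\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rhat}{\widehat{\mathbb R}}
\newcommand{\UH}{\mathbb H}
\newcommand{\LH}{\mathbb L}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Ax}{\operatorname{Ax}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Maximum Principle for Bending\\ Punctured Torus Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Parker and Parkkonen: at every non-Fuchsian point of a $\lambda$--slice of quasi-Fuchsian punctured torus space, one side of the convex hull boundary is pleated along the curve of fixed length, and the Fenchel--Nielsen twist is, up to sign, the complex shear. The proof follows the least value of the argument on an arc of the limit set. Apart from the continuous motion of the limit set, it uses only plane geometry and convexity.
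\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This note is about the effect of bending on the convex hull of a punctured torus group. By a \emph{quasi-Fuchsian punctured torus group} we mean a discrete subgroup $G$ of $\mathrm{PSL}(2,\C)$, freely generated by a marked pair $S$, $T$ with parabolic commutator, whose limit set $\Lambda(G)$ is a Jordan curve. We write $\Omega(G)$ for the ordinary set and $C(G)$ for the convex hull of $\Lambda(G)$ in $\UH^3$. Unless $G$ is Fuchsian, $\partial C(G)$ has two components, one facing each component of $\Omega(G)$. Each is totally geodesic away from a family of geodesics, its \emph{pleating locus} \cite{EM}.

Fix the translation length $2\lambda>0$ of $S$ and let the Fenchel--Nielsen twist $\tau$ be complex. The parameters that can be reached from the real axis through quasi-Fuchsian groups form the \emph{$\lambda$--slice}. Parker and Parkkonen \cite[Theorem~4.2]{PP} showed that, for every non-real $\tau$ in this slice, the pleating locus on one side is the curve represented by $S$, and $\pm\tau$ is the complex shear of Parker and Series \cite{PS}. Our purpose is to prove this theorem, restated as Theorem~\ref{main}, by elementary means.

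The proof in \cite{PP} has four stages. Maskit's combination theorem gives a fundamental domain when $\Im\tau$ is small, and an induction over lunes then puts a half plane inside $\Omega(G)$. The rest of the slice is reached using the Keen--Series theorem on continuity of the pleating locus \cite{KSC}, the parametrisation of laminations by slopes and a trace calculation. Finally, the shear is obtained from a formula in \cite{PS}. Keen and Series \cite{KSP} treat arbitrary measured laminations, which we do not consider, by an open and closed argument based on their local and limit pleating theorems; see also Choi and Series \cite{CS}. McMullen \cite{McM} studies these slices through grafting and projective structures.

We work with the limit set instead. Put the fixed points of $S$ at $0$ and $\infty$. They divide $\Lambda(G)$ into two arcs, and on each the argument is a periodic function. Let $m\le0$ be its minimum on the arc that deforms the positive real axis. A half turn exchanges the two arcs, and comparing them gives
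\[
-m\le\max\{0,\,-m-\Im\tau\}.
\]
For $\Im\tau>0$ this forces $m=0$, so the limit set lies in a sector, and the convex hull can be read off. The same argument covers small and large bending. It needs no combination theorem, no deformation theory of pleated surfaces and no analysis at the cusp.

Several ingredients are borrowed. The aim of finding a half plane in $\Omega(G)$, and the use of lunes, come from \cite[Lemma~4.3]{PP}. The open and closed scheme is that of \cite{KSP}, and the motion of the limit set is Sullivan's application \cite{Sul} of the $\lambda$--lemma \cite{MSS}. The last step, recognising a convex bent surface as a component of $\partial C(G)$, is familiar from \cite{KSB} and \cite[Section~3.3]{KY}; we include a proof. What we have not seen elsewhere is the comparison of extreme arguments in Lemmas~\ref{order} and~\ref{max}.

\section{Complex Fenchel--Nielsen coordinates}

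We begin by putting the generators in a convenient form and recalling how the limit set moves. Everything in this section is standard.

Fix $\lambda>0$ and put $c=\cosh\lambda$ and $k=\coth(\lambda/2)$. For $\tau\in\C$ write $\theta=\Im\tau$. The group $G=G(\tau)$ of \cite{PP} is generated by
\[
S=\begin{pmatrix}c&c+1\\ c-1&c\end{pmatrix},\qquad
T=\begin{pmatrix}k\cosh(\tau/2)&-\sinh(\tau/2)\\ -\sinh(\tau/2)&k^{-1}\cosh(\tau/2)\end{pmatrix}.
\]
For real $\tau$ it is a Fuchsian punctured torus group with limit set $\Rhat=\R\cup\{\infty\}$. From now on we use the coordinate $w=(k+z)/(k-z)$, which preserves the upper and lower half planes $\UH$ and $\LH$. The generators become
\begin{equation}\label{gens}
S(w)=e^{2\lambda}w,\qquad T(w)=e^{-\tau}\,\frac{cw-1}{c-w}.
\end{equation}
Thus $T=RJ$, where $J$ and $R$ are the half turns
\[
J(w)=\frac{w-c}{cw-1},\qquad R(w)=-\frac{e^{-\tau}}{w}.
\]
Since $RSR=S^{-1}$, we have
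\begin{equation}\label{sym}
JSJ=T^{-1}S^{-1}T,\qquad JTJ=T^{-1}.
\end{equation}

Let $S'=T^{-1}ST=JS^{-1}J$; its fixed points are $1/c$ and $c$. The groups $F=\langle S,S'\rangle$ and $\langle S,J\rangle$ lie in $\mathrm{PSL}(2,\R)$ and do not depend on $\tau$, and $J$ normalises $F$. The group $F$ is the pair of pants group of the Fenchel--Nielsen construction: it has one cusp and two boundary geodesics, represented by $S$ and $S'$. We call the components of $\Rhat\setminus\Lambda(F)$ \emph{gaps}. They are the $F$--translates of $\R_-=(-\infty,0)$ and of $J(\R_-)=(1/c,c)$. Hence
\begin{equation}\label{gaps}
\text{the gaps are the intervals $g(\R_-)$ with $g\in\langle S,J\rangle$,}
\end{equation}
and all of them except $\R_-$ lie in $\R_+=(0,\infty)$.

The set of $\tau$ for which $G(\tau)$ is a quasi-Fuchsian punctured torus group is open. Its component containing $\R$ is the $\lambda$--slice $\Q_\lambda$. We label the components of $\Omega(G)$ continuously over $\Q_\lambda$, so that for real $\tau$ the \emph{top} is $\UH$ and the \emph{bottom} is $\LH$. The components of $\partial C(G)$ facing them receive the same names.

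We use the $\lambda$--lemma of Ma\~n\'e, Sad and Sullivan \cite{MSS} in the following form. Let $U$ be a disc and $E\subset\widehat\C$. Suppose that $f\colon U\times E\to\widehat\C$ is holomorphic in the first variable, injective in the second, and the identity on $E$ at some point of $U$. Then $f$ extends to a continuous map on $U\times\overline E$ that is still injective in the second variable.

\begin{proposition}\label{motion}
Let $\tau_s$, $0\le s\le1$, be a path in $\Q_\lambda$ with $\tau_0$ real, and let $R_s$ be the half turn $R$ for the parameter $\tau_s$. There are homeomorphisms $f_s\colon\Rhat\to\Lambda(G(\tau_s))$, jointly continuous in $s$ and the point, such that $f_0$ is the identity, every $f_s$ fixes $\Lambda(F)$ pointwise, and
\[
f_s\,g=g\,f_s\quad\text{for }g\in\langle S,J\rangle,\qquad f_sR_0=R_sf_s .
\]
\end{proposition}

\begin{proof}
In a quasi-Fuchsian punctured torus group, every word in $S$ and $T$ not conjugate to a power of the commutator is loxodromic. Its attracting fixed point is therefore holomorphic on $\Q_\lambda$. By discreteness, two such points coincide exactly when the words have a common positive power, a condition independent of $\tau$. These points are dense in the limit set, so the $\lambda$--lemma, applied in a chain of discs covering the path, extends their motion to $f_s$. The stated properties hold on attracting fixed points, because $F$ and the relations \eqref{sym} are independent of $\tau$ and $R=TJ$. They hold everywhere by continuity.
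\end{proof}

\section{Limit sets on $\lambda$--slices}

In this section we state the theorem and prove the fact about limit sets on which it rests.

First we recall the complex shear \cite{PS}, \cite[Section~4]{PP}. Suppose that one component of $\partial C(G)$ is pleated along the translates of the axis $\Ax(S)$. Let $\eta$ be the common perpendicular from $\Ax(S')$ to $\Ax(S)$, so that $\eta$ arrives at $\Ax(S)$ and $T(\eta)$ leaves it. A unique screw motion about $\Ax(S)$ carries the straight continuation of $\eta$ to $T(\eta)$. Its complex translation length is defined modulo $2\pi i$, and changes sign with the direction of the axis. The \emph{complex shear} $\sigma$ along $S$ with respect to $T$ is the value with $\Im\sigma\in(0,\pi)$. Then $\Im\sigma$ is the bending angle and $\Re\sigma$ is the signed distance from the end of $\eta$ to the start of $T(\eta)$.

\begin{theorem}[Parker--Parkkonen]\label{main}
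Let $\lambda>0$ and $\tau\in\Q_\lambda$, and put $\theta=\Im\tau$. Then $|\theta|<\pi$. If $\theta>0$, the pleating locus of the bottom component of $\partial C(G)$ consists exactly of the translates of $\Ax(S)$, and the complex shear along $S$ with respect to $T$ is $\tau$. If $\theta<0$, the same holds for the top component, with complex shear $-\tau$.
\end{theorem}

Complex conjugation takes $G(\tau)$ to $G(\bar\tau)$ and exchanges top and bottom, so we assume that $\theta>0$ until the end of Section~3. Join $\R$ to $\tau$ by a path in $\Q_\lambda$ and discard the part before its last real point. This gives a path $\tau_s$ with $\tau_0$ real, $\tau_1=\tau$, and $\theta_s=\Im\tau_s>0$ for $s>0$.

The maps $f_s$ of Proposition~\ref{motion} fix $0$ and $\infty$. So for real $x\neq0$ we may define
\[
a_s(x)=\arg f_s(x),
\]
continuously in $(s,x)$, with $a_0=0$ on $\R_+$ and $a_0=\pi$ on $\R_-$. We have
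\begin{equation}\label{ids}
a_s(c)=0,\qquad a_s(e^{2\lambda}x)=a_s(x),\qquad a_s(x)+a_s(R_0x)=\pi-\theta_s .
\end{equation}
Indeed, each identity holds modulo $2\pi$ by Proposition~\ref{motion}, and holds exactly when $s=0$. By periodicity, $a_s$ attains its extreme values on $\R_+$ and on $\R_-$, and these values are continuous in $s$. Put
\[
m_s=\min_{\R_+}a_s\le0 .
\]
As $R_0$ exchanges $\R_+$ and $\R_-$, the last identity in \eqref{ids} gives
\begin{equation}\label{top}
\max_{\R_-}a_s=\pi-\theta_s-m_s .
\end{equation}
We shall show that $m_s$ is always zero. The first lemma says that the two arcs of the limit set cannot overtake each other.

\begin{lemma}\label{order}
For every $s$ we have $\min_{\R_-}a_s>m_s$.
\end{lemma}

\begin{proof}
This is true for $s=0$, so if it fails then equality holds for some $s$. For this $s$, consider the images of $\R_+$ and $\R_-$ under $x\mapsto\log|f_s(x)|+ia_s(x)$. They are disjoint curves, each invariant under translation by $2\lambda$. Both lie in the half plane $\Im\zeta\ge m_s$ and touch its boundary line. Hence there are points $p$, $q$, $p+2\lambda$, $q+2\lambda$, in this order along the line, lying alternately on the two curves. But two arcs in a closed half plane whose ends alternate on the boundary must meet.
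\end{proof}

The second lemma is the maximum principle. If $f_s(\R_+)$ dips below the real axis, then by \eqref{top} the arc $f_s(\R_-)$ overshoots $\R_-$ by $\theta_s$ less. Yet $f_s(\R_+)$ is made of copies of $f_s(\R_-)$, so it can dip no further than they do.

\begin{lemma}\label{max}
If $\theta_s>0$ and $0<a_s<2\pi$ on $\R_-$, then $m_s=0$.
\end{lemma}

\begin{proof}
Let $\varphi=\max\{0,-m_s-\theta_s\}$. By \eqref{top} and the hypothesis, $\varphi<\pi$ and $0<a_s\le\pi+\varphi$ on $\R_-$.

For an open interval $E\subset\Rhat$, let $D(E)$ be the union of $\UH$, of $E$, and of the lune of angle $\varphi$ below $E$. This lune is the set of points of $\LH$ from which $E$ has harmonic measure at least $1-\varphi/\pi$. Clearly $D(E)$ increases with $E$, and $gD(E)=D(gE)$ for $g\in\mathrm{PSL}(2,\R)$. Explicitly,
\[
D(\R_-)=\{0<\arg w\le\pi+\varphi\},\qquad D(\R_+)=\{-\varphi\le\arg w<\pi\}.
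\]
Thus $f_s(\R_-)\subset D(\R_-)$. By \eqref{gaps}, any gap $E\subset\R_+$ is $g(\R_-)$ for some $g\in\langle S,J\rangle$, and so
\[
f_s(E)=gf_s(\R_-)\subset gD(\R_-)=D(E)\subset D(\R_+).
\]
The other points of $\R_+$ lie in $\Lambda(F)$ and are fixed by $f_s$. Hence $f_s(\R_+)\subset D(\R_+)$. This sector has angle less than $2\pi$, and $a_s$ is continuous on $\R_+$ with $a_s(c)=0$, so $a_s\ge-\varphi$ on $\R_+$. That is,
\[
-m_s\le\max\{0,-m_s-\theta_s\}.
\]
As $\theta_s>0$ and $m_s\le0$, this gives $m_s=0$.
\end{proof}

\begin{proposition}\label{sector}
We have $\theta<\pi$, the limit set $\Lambda(G)$ lies in the closed sector $0\le\arg w\le\pi-\theta$, and $\LH$ lies in the bottom component of $\Omega(G)$.
\end{proposition}

\begin{proof}
The set of $s$ with $m_s=0$ is closed and contains $0$. For $s$ in this set, Lemma~\ref{order} and \eqref{top} give
\begin{equation}\label{bound}
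0<a_s\le\pi-\theta_s\quad\text{on }\R_- .
\end{equation}
For all nearby parameters we then have $0<a_s<2\pi$ on $\R_-$, so the set is open by Lemma~\ref{max}. Therefore \eqref{bound} holds for every $s$. It shows that $\theta_s<\pi$ and, by \eqref{ids}, that $0\le a_s<\pi-\theta_s$ on $\R_+$. So the limit set lies in the stated sector. It misses $\LH$ all along the path, and hence $\LH$ stays in the bottom component.
\end{proof}

\section{The pleating locus and the complex shear}

It remains to pass from the sphere to $\UH^3$. We use the upper half space over the $w$--plane, in which $\Ax(S)$ is the vertical line over $0$. Write $C=C(G)$, and let $\mathcal A$ be the union of the $G$--translates of $\Ax(S)$. It is a closed set, being the preimage of a closed geodesic in $\UH^3/G$.

Let $N\subset C$ be the convex hull of $\Lambda(F)$. It lies in the vertical half plane over $\R_+$. Its edges are the $F$--translates of $\Ax(S)$ and of $\Ax(S')=T^{-1}\Ax(S)$, so they belong to $\mathcal A$.

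\begin{lemma}\label{hull}
The bottom component of $\partial C$ is $\Sigma=\bigcup_{g\in G}g(N)$. It is flat away from $\mathcal A$ and is bent through the angle $\theta$ along each line of $\mathcal A$.
\end{lemma}

\begin{proof}
Since $J(N)=N$, the set $T(N)=R(N)$ lies in the vertical half plane over the ray $\arg w=\pi-\theta$ and has $\Ax(S)$ as an edge. By Proposition~\ref{sector}, $C$ is contained in the wedge between the half planes carrying $N$ and $T(N)$. On the other hand, $C$ contains the convex hull of $N\cup T(N)$. So $C$ agrees with this wedge near each point of $\Ax(S)$, and near each point of $N$ not on an edge. Translating by $G$, we see that $\Sigma$ is an open subset of $\partial C$, flat away from $\mathcal A$ and bent through $\theta$ along $\mathcal A$. It is connected because $F$ and $T$ generate $G$, and $N$ meets $T(N)$.

To see that $\Sigma$ is closed, take $p\in\partial C\setminus\Sigma$, and a connected neighbourhood $V$ of $p$ in $\partial C$ that misses $\mathcal A$. For each $g\in G$, the set $V\cap g(N)$ is closed in $V$. It is also open, since $V$ misses the edges of $g(N)$. As it omits $p$, it is empty. So $V$ misses $\Sigma$.

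Thus $\Sigma$ is a component of $\partial C$. The outward normals to $N$ end in $\LH$, so it is the bottom component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\theta>0$, Proposition~\ref{sector} and Lemma~\ref{hull} give everything except the shear. The arc $\eta$ lies in $N$, on the geodesic from $1$ to $-1$, which is perpendicular to both $\Ax(S')$ and $\Ax(S)$. When $\tau=0$, the map $T$ translates along this geodesic and takes $\Ax(S')$ to $\Ax(S)$, so $T(\eta)$ is the straight continuation of $\eta$. By \eqref{gens}, the general $T$ is this map followed by $w\mapsto e^{-\tau}w$. The screw motion defining the shear is therefore $w\mapsto e^{-\tau}w$. Its complex translation length is $\pm\tau$ modulo $2\pi i$, and since $0<\theta<\pi$ we get $\sigma=\tau$.

For $\theta<0$, complex conjugation shows that $\theta>-\pi$ and that $\mathcal A$ is the pleating locus on the top. The screw motion is still $w\mapsto e^{-\tau}w$, and now the value with imaginary part in $(0,\pi)$ is $\sigma=-\tau$.
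\end{proof}

\begin{remarks}
(a) From \eqref{gens} we find $\tr T=2\cosh(\tau/2)\coth\lambda$. Our value of $\sigma$ therefore agrees with the formula $\cosh(\sigma/2)=\frac12\tr T\,\tanh\lambda$ of \cite{PS}, which is how it is obtained in \cite{PP}.

(b) The connectedness of $\Q_\lambda$ has to enter any proof. For large $\lambda$ there are quasi-Fuchsian groups $G(\tau)$ outside the $\lambda$--slice for which $\Ax(S)$ is not a pleating line on either side; see Komori and Yamashita \cite{KY} and Kabaya \cite{Kab}.
\end{remarks}

\end{document}
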